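\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\title{Projective normality and syzygies of finite quotients of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, acting linearly on a projective space $\PP$ over a field in which $n=|G|$ is invertible. We prove that $\PP/G$ is projectively normal with respect to the descent of $\OO(n)$. This answers a question of Kannan, Pattanayak and Sardar, and it contains both the Erd\H{o}s--Ginzburg--Ziv theorem and Noether's degree bound. We also prove that the ideal of the quotient is generated by quadrics and cubics, and that the descent of $\OO(mn)$ has a Koszul section ring for every $m\ge2$.
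\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a finite group $G$ of order $n$ and a finite-dimensional representation $V$ of $G$ over a field $k$ in which $n$ is invertible, put $S=\Sym V$, $R=S^G$ and $\PP=\Proj S$. If $d$ is a positive multiple of the exponent of $G$, then $\OO(d)$ descends to an ample line bundle on $\PP/G$. Its section ring is the Veronese subring
\[
   R^{(d)}=\bigoplus_{j\ge0}R_{jd}.
\]
The quotient is \emph{projectively normal} with respect to this bundle if $R^{(d)}$ is generated by $R_d$. Kannan, Pattanayak and Sardar \cite{KPS} asked whether this always holds for $d=n$. They proved that it does when $G$ is solvable or generated by pseudo-reflections.

Our first theorem (Theorem~\ref{thm:first} below) gives a positive answer for every $G$ and every $V$. We show that
\begin{equation}\label{eq:main}
   R_n\cdot S_{n-1}=S_{2n-1},
\end{equation}
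and that every multiple $d\ge n$ of the exponent gives a projectively normal quotient. For arbitrary groups, projective normality was known for $d=n!$ by Chu, Hu and Kang \cite{CHK}, and for $d=\operatorname{lcm}(1,\dots,n)$ by Goyal and Pattanayak \cite{GP}. The latter number grows exponentially with $n$, and we know of no smaller earlier value that works for all $G$ and $V$.

\begin{remark}
Let $G$ be abelian and let $V$ be a sum of $2n-1$ characters. Applied to the product of the variables, \eqref{eq:main} says that some $n$ of the characters have trivial product. This is the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}; see also \cite{KP}. The proof in \cite{KPS} for solvable groups applies that theorem along a composition series.

Next, let $G$ be arbitrary. Adjoin an invariant variable $z$, apply projective normality with $d=n$, and set $z=1$. We find that $R$ is generated in degree at most $n$. This is Noether's bound, in the form due to Fleischmann \cite{Fleischmann} and Fogarty \cite{Fogarty}. When the characteristic divides $n$, Noether's bound fails for suitable $V$ \cite{Richman}, so our hypothesis on $k$ is necessary.
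\end{remark}

The idea of the proof is as follows. The degree-one piece $R_d$ of $R^{(d)}$ contains a system of parameters, so $S/R_dS$ has finite length, and a bound on its top degree bounds the degrees of the generators. The estimate that comes from the Cohen--Macaulay property and the Hilbert series grows with $\dim V$. To remove this dependence, we bound the regularity of the union of the graphs of the elements of $G$ in $\PP\times\PP$ (Proposition~\ref{prop:graphs}).

In the affine setting, Derksen \cite{Derksen} used the union of the graphs to study generators of $R$. There the graphs are linear subspaces, and Derksen and Sidman \cite{DS} bounded the regularity of their union by a method of Conca and Herzog \cite{CH}. Our graphs are not linear. We use the multiplication argument of \cite{CH,DS} to push the problem onto the common fixed locus of a set of group elements. In the directions normal to that locus the graphs become linear, and the theorem of \cite{DS} applies.

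Our second theorem (Theorem~\ref{thm:second} below) concerns relations. For $d=n$, the ideal of $\PP/G$ is generated by quadrics and cubics, and the $p$th syzygies have degree at most $2p+1$. The ring $R^{(d)}$ is Koszul if $d\ge2n$, and it has Green's property $N_p$ if $d\ge(p+1)n-1$. Generation by quadrics and cubics was known for abelian groups, where the Koszul property has also been studied; see \cite{CM,CMN} and the references there. For arbitrary groups over $\mathbb C$, Hanumanthu and Kannan \cite{HK} obtained $N_p$ for $d=mn$ with $m\ge p+\dim\PP$. None of our bounds involves $\dim\PP$.

\section{Complexes on projective space}

All of our results are insensitive to field extension, so from now on $k$ is algebraically closed and $V\neq0$. A \emph{complex} is an object of the bounded derived category of coherent sheaves on a smooth variety. Tensor products, pullbacks and restrictions of complexes are derived, and $H^i$ denotes hypercohomology. For a sheaf $F$, the complex $F[l]$ is $F$ placed in homological degree $l$.

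We say that a complex is \emph{built from} a collection of complexes if it lies in the smallest class that contains $0$ and the collection and is closed under isomorphisms and extensions. Closure under extensions means that $B$ is in the class whenever $A\to B\to C\to A[1]$ is an exact triangle with $A$ and $C$ in the class. A bounded complex with terms $F_l$ and homology sheaves $\mathcal H_l$ is built from the $F_l[l]$, and also from the $\mathcal H_l[l]$. If $H^i$ vanishes on a collection, then it vanishes on every complex built from it.

Recall that a coherent sheaf $F$ on $\PP$ is \emph{$r$-regular} if $H^i(F(r-i))=0$ for all $i\ge1$. Such a sheaf is also $(r+1)$-regular. The module $\bigoplus_{e\ge r}H^0(F(e))$ is generated in degree $r$ and has a linear resolution; see \cite[\S1.8]{Lazarsfeld}. We need a version of this notion that is compatible with derived tensor products.

\begin{definition}
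For $r\in\Z$, let $\DD_r=\DD_r(\PP)$ be the class of complexes built from the objects $\OO(-e)[l]$ with $l\ge0$ and $e\le r+l$.
\end{definition}

\begin{proposition}\label{prop:D}
The classes $\DD_r$ have the following properties.
\begin{enumerate}
\item $\DD_r\subset\DD_{r+1}$, $\ \DD_r[1]\subset\DD_{r-1}$, and $\DD_r\otimes\DD_s\subset\DD_{r+s}$. Restriction to a linear subspace $Z$ carries $\DD_r(\PP)$ into $\DD_r(Z)$.
\item If $i\ge1$ and $E\in\DD_i$, then $H^i(\PP,E)=0$.
\item Every $r$-regular sheaf lies in $\DD_r$.
\item $\Omega^j[j]\in\DD_0$ and $\Omega^j\in\DD_{j+1}$ for all $j\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to check (1) and (2) on the objects $\OO(-e)[l]$. Part (1) is then immediate. Part (2) holds because $H^{i+l}(\OO(-e))=0$ when $i+l\ge1$ and $e\le i+l$. For (3), sheafify the linear resolution. For (4), cut the exact Koszul complex with terms $\Lambda^lV\otimes\OO(-l)$ into two pieces. The terms with $0\le l\le j$ form a complex isomorphic to $\Omega^j[j]$, and the terms with $l\ge j+1$ resolve $\Omega^j$.
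\end{proof}

Now let $X=\PP\times\PP$, and let $\delta\colon\PP\to X$ be the diagonal. For $h\in G$, let $\Gamma_h=\{(hy,y): y\in\PP\}$ be the graph of $h$. Write $\II_h$ for its ideal sheaf and $\OO_h$ for its structure sheaf. Let $s_h$ be the composite
\[
   s_h\colon\ \Omega\hookrightarrow V\otimes\OO(-1)\xrightarrow{\ h\ }V\otimes\OO(-1)\longrightarrow\OO .
\]

\begin{proposition}\label{prop:one}
The sheaf $\II_h$ is built from the objects $\bigl(\OO(-j)\boxtimes\Omega^j(j)\bigr)[j-1]$ with $j\ge1$. The complex $\delta^*\OO_h$ is the Koszul complex of $s_h$. Moreover,
\[
   \delta^*\OO_h\in\DD_0\qquad\text{and}\qquad\delta^*\II_h\in\DD_2 .
\]
\end{proposition}

\begin{proof}
Consider the composite
\[
   \OO\boxtimes\Omega(1)\hookrightarrow V\otimes\OO_X\xrightarrow{\ h\ }V\otimes\OO_X\longrightarrow\OO(1,0).
\]
For $h=1$, its Koszul complex is Beilinson's resolution of the diagonal \cite{Beilinson}. Translating by $h\times1$, we see that in general its Koszul complex resolves $\OO_h$. The $j$th term is $\OO(-j)\boxtimes\Omega^j(j)$, and the terms with $j\ge1$ resolve $\II_h$. Pulling back by $\delta$ gives the Koszul complex of $s_h$, whose $j$th term is $\Omega^j$. Now apply parts (1) and (4) of Proposition~\ref{prop:D}.
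\end{proof}

The case $h=1$ of this proposition does not involve $G$, so it holds for the diagonal of any projective space.

\section{The union of the graphs}

For a subset $K\subset G$, let $\Gamma_K=\bigcup_{h\in K}\Gamma_h$, with its reduced structure. Its ideal sheaf is $\II_K=\bigcap_{h\in K}\II_h$, where $\II_\emptyset=\OO_X$. All of our inductions rest on the following observation.

\begin{proposition}\label{prop:factor}
For $h\in K$, the first map in the exact triangle
\begin{equation}\label{eq:triangle}
   \II_K\otimes\II_h\longrightarrow\II_K\longrightarrow\II_K\otimes\OO_h\longrightarrow(\II_K\otimes\II_h)[1]
\end{equation}
factors through $\II_{K\setminus\{h\}}\otimes\II_h$.
\end{proposition}

\begin{proof}
We have $\II_K\subset\II_{K\setminus\{h\}}$ and $\II_{K\setminus\{h\}}\cdot\II_h\subset\II_K$. These inclusions give the factorization for ordinary tensor products. A morphism from a derived tensor product of two sheaves to a sheaf is determined by its effect on $\mathcal H_0$, so the factorization also holds for derived tensor products.
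\end{proof}

We next describe the fixed locus of a nonempty subset $K\subset G$. Let $H$ be the subgroup generated by $K$. For each one-dimensional character $\chi$ of $H$ that occurs in $V$, Maschke's theorem gives an $H$-stable decomposition $V=U\oplus W$, where $U$ is the $\chi$-isotypic component. The linear forms in $W$ cut out a linear subspace $Z=\Proj\Sym U$ of $\PP$. These subspaces are pairwise disjoint, and their union is the set of points fixed by $K$. We call them the \emph{fixed components} of $K$.

Let $Z$ be one of them. We have
\begin{equation}\label{eq:span}
   \sum_{h\in K}\bigl(h-\chi(h)\bigr)W=W.
\end{equation}
Indeed, the left side is $H$-stable, and $H$ acts through $\chi$ on the quotient of $W$ by it. That quotient is therefore zero.

Let $\PP^\circ\subset\PP$ be the open set on which some element of $U$ is nonzero. The linear projection $\pi\colon\PP^\circ\to Z$ is a vector bundle with zero section $Z$, and $\pi^*\OO_Z(1)=\OO(1)|_{\PP^\circ}$. Over the chart $Z_u=\{u\ne0\}$, where $u\in U$, its linear fibre coordinates are the functions $w/u$ with $w\in W$. The group $H$ preserves $\PP^\circ$ and every fibre of $\pi$.

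\begin{proposition}\label{prop:excess}
For nonempty $K$, the complex $C_K=\bigotimes_{h\in K}\delta^*\OO_h$ is built from complexes $\iota_*C$, where $\iota\colon Z\to\PP$ is the inclusion of a fixed component of $K$ and $C\in\DD_0(Z)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:one}, $C_K$ is the Koszul complex of $s=(s_h)\colon\Omega^{\oplus K}\to\OO$. It is exact away from the fixed components. We compute its homology near one component $Z$.

On $\PP^\circ$ there is an exact sequence
\[
   0\to\pi^*\Omega_Z\to\Omega\to W\otimes\OO(-1)\to0 .
\]
For $0\ne u\in U$ and $v\in V$, we have
\[
   s_h\bigl(d(v/u)\bigr)=\frac{(hv)\,u-(hu)\,v}{u^2}=\frac{hv-\chi(h)v}{u},
\]
which vanishes if $v\in U$. Hence $s$ factors on $\PP^\circ$ as
\[
   \Omega^{\oplus K}\longrightarrow\bigl(W\otimes\OO(-1)\bigr)^{\oplus K}
   \xrightarrow{\ (h-\chi(h))_h\ }W\otimes\OO(-1)\longrightarrow\OO .
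\]
The first two maps are surjective, the second by \eqref{eq:span}. The last is given locally by a regular sequence that defines $Z$.

Let $N$ be the kernel of $\Omega^{\oplus K}\to W\otimes\OO(-1)$. This is a vector bundle, and it fits into an exact sequence
\[
   0\to(\pi^*\Omega_Z)^{\oplus K}\to N\to\OO(-1)^{\oplus c}\to0
\]
for some $c\ge0$. Locally, $C_K$ is the tensor product of $\Lambda^\bullet N$, with zero differential, and the Koszul resolution of $\OO_Z$. The inclusion of $\Lambda^jN$ into the $j$-cycles therefore induces an isomorphism $\iota_*(\Lambda^jN|_Z)\cong\mathcal H_j(C_K)$ on $\PP^\circ$.

The bundle $\Lambda^jN|_Z$ has a filtration with quotients
\[
   \OO_Z(-j_0)\otimes\bigotimes_{h\in K}\Omega_Z^{j_h},\qquad\text{where } j_0+\sum_{h\in K}j_h=j .
\]
So $(\Lambda^jN|_Z)[j]\in\DD_0(Z)$ by Proposition~\ref{prop:D}. Since $C_K$ is built from its shifted homology sheaves, we are done.
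\end{proof}

The next step uses the theorem of Derksen and Sidman \cite[Theorem 2.1]{DS}. It states that, in a polynomial ring $T$ over a field, an intersection of $m$ ideals generated by linear forms is $m$-regular. That is, the $l$th term of its minimal free resolution is a sum of modules $T(-e)$ with $e\le m+l$.

\begin{proposition}\label{prop:local}
If $Z$ is a fixed component of a nonempty subset $K\subset G$, then $(\delta^*\II_K)|_Z\in\DD_{2|K|}(Z)$.
\end{proposition}

\begin{proof}
We may work on $X^\circ=\PP^\circ\times\PP^\circ$, in which $Z$ is embedded diagonally. Let $Y=\PP^\circ\times_Z\PP^\circ\subset X^\circ$. Then $Y$ is the preimage of the diagonal of $Z\times Z$ under the flat map $\pi\times\pi$, and the composite $Z\to X^\circ\to Z\times Z$ is the diagonal map. Regard the structure sheaf $\OO_Y$ and the ideal sheaf $\II_Y$ as sheaves on $X^\circ$. Proposition~\ref{prop:one}, applied to the diagonal of $Z$, gives
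\begin{equation}\label{eq:Y}
   \OO_Y|_Z\in\DD_0(Z),\qquad\II_Y|_Z\in\DD_2(Z).
\end{equation}

Since $H$ preserves the fibres of $\pi$, we have $\Gamma_K\cap X^\circ\subset Y$. Thus there is an exact sequence
\begin{equation}\label{eq:A}
   0\to\II_Y\to\II_K|_{X^\circ}\to\mathcal A\to0,
\end{equation}
where $\mathcal A$ is the ideal sheaf of $\Gamma_K\cap X^\circ$ in $Y$. If $W=0$, then $\mathcal A=0$ and we are done. So assume that $W\ne0$.

Put $T=\Sym(W\oplus W)$. The variety $Y$ is the vector bundle over $Z$ whose sheaf of functions is $\bigoplus_jT_j\otimes\OO_Z(-j)$. Over $Z_u$, it is $Z_u\times\Spec T$, and the fibre coordinates of a point $(x,y)$ are $(w/u)(x)$ and $(w/u)(y)$. In this chart, $\Gamma_h$ is defined by the equations
\[
   \chi(h)^{-1}\,(hw/u)(x)=(w/u)(y),\qquad w\in W .
\]
So $\Gamma_h$ is $Z_u\times L_h$, for a linear subspace $L_h\subset\Spec T$ that does not depend on $u$. If $\mathfrak a\subset T$ is the ideal of $\bigcup_{h\in K}L_h$, then $\mathcal A=\bigoplus_j\mathfrak a_j\otimes\OO_Z(-j)$.

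The functor $M\mapsto\bigoplus_jM_j\otimes\OO_Z(-j)$, from graded $T$-modules to sheaves on $Y$, is exact. It takes $T(-e)$ to $\OO_Y\otimes\OO(-e,0)$. Apply it to the minimal free resolution of $\mathfrak a$. By the theorem of Derksen and Sidman, $\mathcal A$ is built from objects $(\OO_Y\otimes\OO(-e,0))[l]$ with $l\ge0$ and $e\le|K|+l$. By \eqref{eq:Y}, it follows that $\mathcal A|_Z\in\DD_{|K|}(Z)$. Now \eqref{eq:Y} and \eqref{eq:A} prove the proposition, because $\max(2,|K|)\le2|K|$.
\end{proof}

These two local computations give a vanishing statement on the diagonal.

\begin{proposition}\label{prop:diagonal}
Let $K\subset G$, $i\ge1$ and $E\in\DD_{i-2|K|}$. Then $H^i(\PP,\delta^*\II_K\otimes E)=0$.
\end{proposition}

\begin{proof}
We use induction on $|K|$. The case $K=\emptyset$ is Proposition~\ref{prop:D}(2).

Let $h\in K$. Since $\delta^*\II_h\otimes E\in\DD_{i-2(|K|-1)}$, the induction hypothesis gives
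\[
   H^i\bigl(\delta^*\II_{K\setminus\{h\}}\otimes\delta^*\II_h\otimes E\bigr)=0 .
\]
Pull back \eqref{eq:triangle} by $\delta$ and tensor it with $E$. By Proposition~\ref{prop:factor}, the first map of the resulting triangle is zero on $H^i$. Hence
\[
   H^i(\delta^*\II_K\otimes E)\longrightarrow H^i(\delta^*\II_K\otimes\delta^*\OO_h\otimes E)
\]
is injective. The complex $\delta^*\OO_h\otimes E$ again lies in $\DD_{i-2|K|}$, so we can repeat the argument with each of the other elements of $K$. We obtain an injection
\[
   H^i(\delta^*\II_K\otimes E)\hookrightarrow H^i(\delta^*\II_K\otimes C_K\otimes E).
\]
By Proposition~\ref{prop:excess} and the projection formula, it remains to show that
\[
   H^i\bigl(Z,\ (\delta^*\II_K)|_Z\otimes C\otimes E|_Z\bigr)=0
\]
for every fixed component $Z$ and every $C\in\DD_0(Z)$. By Proposition~\ref{prop:local}, this tensor product lies in $\DD_i(Z)$, so Proposition~\ref{prop:D}(2) applies.
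\end{proof}

A second induction of the same kind lifts the vanishing to $X$.

\begin{proposition}\label{prop:graphs}
For every $K\subset G$, we have
\[
   H^i\bigl(X,\II_K(a,b)\bigr)=0\qquad\text{for } i\ge1,\quad a\ge|K|+1-i,\quad b\ge|K|-1 .
\]
\end{proposition}

\begin{proof}
We prove a more general statement by induction on $|K|$. Let $g_1,\dots,g_r$ be any elements of $G$, where $r\ge0$. Put $J=\II_{g_1}\otimes\dots\otimes\II_{g_r}$ and $m=|K|+r$. We claim that
\begin{equation}\label{eq:claim}
   H^i\bigl(X,\II_K\otimes J(a,b)\bigr)=0\qquad\text{for } i\ge1,\quad a\ge m+1-i,\quad b\ge m-1 .
\end{equation}

Suppose that $K=\emptyset$, so that $m=r$. By Proposition~\ref{prop:one}, $J(a,b)$ is built from objects
\[
   \bigl(\OO(a-\sigma)\boxtimes B(b)\bigr)[\sigma-r],\qquad
   B=\bigotimes_{t=1}^r\Omega^{j_t}(j_t),\qquad\sigma=\sum_{t=1}^rj_t,
\]
with every $j_t\ge1$. Each $\Omega^j(j)$ lies in $\DD_1$, so $B(b)\in\DD_{r-b}\subset\DD_1$. Thus $B(b)$ has no higher cohomology. By the K\"unneth formula, $H^i$ of the displayed object is
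\[
   H^{i+\sigma-r}\bigl(\OO(a-\sigma)\bigr)\otimes H^0\bigl(B(b)\bigr).
\]
The first factor vanishes, since $i+\sigma-r\ge1$ and $\sigma-a\le i+\sigma-r$.

Now suppose that $K\neq\emptyset$. For $g\in G$, the automorphism $g\times1$ of $X$ takes $\Gamma_h$ to $\Gamma_{gh}$ and preserves $\OO(a,b)$. We may therefore assume that $1\in K$. The induction hypothesis, applied to $K\setminus\{1\}$ and the list $1,g_1,\dots,g_r$, gives
\[
   H^i\bigl(X,\II_{K\setminus\{1\}}\otimes\II_1\otimes J(a,b)\bigr)=0 .
\]
By Proposition~\ref{prop:factor}, the group in \eqref{eq:claim} then injects into
\[
   H^i\bigl(X,\II_K\otimes\OO_1\otimes J(a,b)\bigr)=H^i\bigl(\PP,\delta^*\II_K\otimes(\delta^*J)(a+b)\bigr).
\]
By Proposition~\ref{prop:one}, $(\delta^*J)(a+b)\in\DD_{2r-a-b}$. Since $a+b\ge2m-i$, we have $2r-a-b\le i-2|K|$. So the last group vanishes by Proposition~\ref{prop:diagonal}.
\end{proof}

\section{The first theorem: generators of \texorpdfstring{$R^{(d)}$}{R(d)}}

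We say that a $G$-equivariant vector bundle $E$ on $\PP$ \emph{descends} if the stabilizer of each point acts trivially on the fibre at that point. The bundle $\OO(d)$ descends whenever $d$ is a multiple of the exponent of $G$, because a stabilizer acts on the fibre through the $d$th power of a character.

A bundle that descends has a frame of invariant sections on a $G$-stable neighbourhood of each point $y$. To see this, extend a basis of the fibre at $y$ to invariant sections over the finite set $Gy$. Lift them to a $G$-stable affine open set containing $Gy$, average over $G$, and pass to the open set where the averages form a frame.

\begin{proposition}\label{prop:mult}
Let $E$ be a $(-n)$-regular equivariant vector bundle that descends. Then the multiplication map
\[
   H^0(E)^G\otimes S_b\longrightarrow H^0(E(b))
\]
is surjective for every $b\ge n-1$.
\end{proposition}

\begin{proof}
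Let $G$ act on $X$ through the first factor. The subvariety $\Gamma=\Gamma_G$ is then $G$-stable, and the bundle $F=E\boxtimes\OO(b)$ is equivariant.

Since $E\in\DD_{-n}$, the bundle $F$ is built from objects $\OO(a,b)[l]$ with $l\ge0$ and $a\ge n-l$. Proposition~\ref{prop:graphs}, with $K=G$ and $i=l+1$, shows that $H^1(X,\II_G\otimes F)=0$. So the restriction map $H^0(E)\otimes S_b\to H^0(\Gamma,F|_\Gamma)$ is surjective. Here $G$ acts only on the factor $H^0(E)$. Taking invariants gives a surjection
\begin{equation}\label{eq:surj}
   H^0(E)^G\otimes S_b\longrightarrow H^0(\Gamma,F|_\Gamma)^G .
\end{equation}

Let $f\in H^0(E(b))$. On a $G$-stable open set $O$ with an invariant frame $(e_i)$ of $E$, write $f=\sum e_i\otimes f_i$, where the $f_i$ are sections of $\OO(b)$ on $O$. Define an invariant section of $F$ on $\Gamma\cap(O\times O)$ by
\[
   \tilde f(x,y)=\sum_ie_i(x)\otimes f_i(y).
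\]
These open sets cover $\Gamma$. Two invariant frames differ by a matrix of invariant functions. Every invariant function $c$ satisfies $c(x)=c(y)$ on $\Gamma$, because this holds at each point and $\Gamma$ is reduced. Hence the local sections glue to an element $\tilde f\in H^0(\Gamma,F|_\Gamma)^G$, whose restriction to the diagonal $\Gamma_1$ is $f$.

The composite of \eqref{eq:surj} with restriction to the diagonal is the multiplication map. Lifting $\tilde f$ through \eqref{eq:surj} therefore gives a preimage of $f$.
\end{proof}

\begin{theorem}\label{thm:first}
Let $G$ be a finite group whose order $n$ is invertible in $k$, and let $V$ be any finite-dimensional representation of $G$. If $d\ge n$ is a multiple of the exponent of $G$, then
\[
   R_d\cdot S_{n-1}=S_{d+n-1},
\]
and $R^{(d)}$ is generated by $R_d$. In particular, $\PP/G$ is projectively normal with respect to the descent of $\OO(n)$.
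\end{theorem}

\begin{proof}
The bundle $\OO(d)$ descends and is $(-n)$-regular. By Proposition~\ref{prop:mult}, $R_dS_b=S_{d+b}$ for all $b\ge n-1$. Take $b=jd$ with $j\ge1$ and average over $G$. This gives $R_dR_{jd}=R_{(j+1)d}$.
\end{proof}

\begin{remark}
The theorem passes to any commutative graded algebra $B$ that is finitely generated in degree one and on which $G$ acts. Indeed, $(B^G)^{(d)}$ is a quotient of $R^{(d)}$ for $V=B_1$. So if $L$ is a $G$-linearized, normally generated ample line bundle on a projective variety, then the descent of $L^{\otimes n}$ to the quotient is normally generated.
\end{remark}

\begin{remark}
The degree $2n-1$ in \eqref{eq:main} cannot be lowered. Let $\Z/n$ act on $k[x,y]$ with weights $0$ and $1$. Then $R_n$ is spanned by $x^n$ and $y^n$, so $x^{n-1}y^{n-1}\notin R_nS$.

The hypothesis $d\ge n$ cannot be weakened to $d\ge n/2$. For the regular representation of $(\Z/2)^2$, in a basis of eigenvectors, $R_2$ is spanned by the squares of the four variables. The product of the four variables is an invariant that does not lie in $k[R_2]$.
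\end{remark}

In characteristic zero, \eqref{eq:main} has a short independent proof, which also shows that norms suffice. The norms need not span $R_n$, even for abelian groups \cite{KV}.

\begin{proposition}
If $k$ has characteristic zero, then the ideal of $S$ generated by the norms $\prod_{g\in G}gv$, for $v\in V$, contains $S_{2n-1}$.
\end{proposition}

\begin{proof}
Write $G=\{g_1,\dots,g_n\}$, and let $\lambda$ be a nonzero linear functional on $S_{2n-1}$. For $0\le a\le n$, define a polynomial of bidegree $(a,2n-1-a)$ on $V\times V$ by
\[
   F_a(v,w)=\lambda\bigl((g_1v)\cdots(g_av)\,w^{2n-1-a}\bigr).
\]
Powers of linear forms span $S_{2n-1}$, so $F_0\ne0$. Put $D_g=\sum_i(gv)_i\,\partial/\partial w_i$. Then $D_{g_{a+1}}F_a=(2n-1-a)F_{a+1}$.

A linear change of the variable $v$ turns $D_g$ into the classical polarization operator. This is the raising operator for an action of $\mathfrak{sl}_2$ in which bidegree $(a,b)$ has weight $a-b$. It is therefore injective in bidegree $(a,b)$ when $a<b$. Since $a<2n-1-a$ for $a\le n-1$, we get $F_n\ne0$. Thus no nonzero functional vanishes on the degree $2n-1$ part of the ideal.
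\end{proof}

\section{The second theorem: relations and syzygies}

In this section, $d\ge n$ is a multiple of the exponent of $G$, and $A=R^{(d)}$ is graded by $A_j=R_{jd}$. By Theorem~\ref{thm:first}, $A$ is a quotient of the standard graded polynomial ring $Q=\Sym(R_d)$.

Call an equivariant vector bundle \emph{admissible} if it descends and is $(-n)$-regular. For such a bundle $E$, the twists $E(b)$ with $b\ge n-1$ are globally generated. So Proposition~\ref{prop:mult} gives an exact sequence of equivariant vector bundles
\begin{equation}\label{eq:kernel}
   0\to M_E\to H^0(E)^G\otimes\OO\to E\to0 .
\end{equation}

\begin{proposition}\label{prop:kernel}
If $E$ is admissible, then $M_E$ descends and is $n$-regular.
\end{proposition}

\begin{proof}
Each fibre of $M_E$ is a subspace of the trivial representation $H^0(E)^G$, so $M_E$ descends. By \eqref{eq:kernel}, $H^1(M_E(n-1))$ is the cokernel of the map in Proposition~\ref{prop:mult} for $b=n-1$, which is zero. For $i\ge2$, both $H^{i-1}(E(n-i))$ and $H^i(\OO(n-i))$ vanish. Hence $H^i(M_E(n-i))=0$.
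\end{proof}

The next argument is the method of iterated kernel bundles due to Lazarsfeld (see \cite{Pareschi}), applied to invariant sections.

\begin{proposition}\label{prop:koszul}
If $d\ge2n$, then $k$ has a linear free resolution over $A$.
\end{proposition}

\begin{proof}
For admissible $E$, consider the graded $A$-module $N(E)=\bigoplus_{j\ge0}H^0(E(jd))^G$. Since $d\ge2n$, Proposition~\ref{prop:kernel} shows that $M_E(d)$ is again admissible.

Twist \eqref{eq:kernel} by $\OO(jd)$ and take invariant global sections. The map $H^0(E)^G\otimes A_j\to N(E)_j$ is the identity for $j=0$. For $j\ge1$, it is surjective by Proposition~\ref{prop:mult} and averaging, and its kernel is $H^0(M_E(jd))^G$. We obtain an exact sequence of graded $A$-modules
\[
   0\to N\bigl(M_E(d)\bigr)(-1)\to H^0(E)^G\otimes A\to N(E)\to0 .
\]
Iterating it produces a linear free resolution of $N(E)$. For $E=\OO(d)$, the module $N(E)(-1)$ is the homogeneous maximal ideal of $A$, and the result follows.
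\end{proof}

For the syzygies over $Q$, we use the Koszul complex $\Lambda^\bullet R_d\otimes S$ of the forms in $R_d$. Let $\mathsf H_{p,e}$ denote its homology at the term $\Lambda^pR_d\otimes S_e$. The following argument is of the kind used by Green \cite{Green} and by Bruns, Conca and R\"omer \cite{BCR}.

\begin{proposition}\label{prop:homology}
We have $\mathsf H_{p,e}=0$ whenever $e\ge d+(p+1)n-1$.
\end{proposition}

\begin{proof}
Put $M=M_{\OO(d)}$. For every $p\ge0$, \eqref{eq:kernel} gives an exact sequence
\begin{equation}\label{eq:wedge}
   0\to\Lambda^{p+1}M\to\Lambda^{p+1}R_d\otimes\OO\to(\Lambda^pM)(d)\to0 .
\end{equation}
For $e\ge0$, the cycles in $\Lambda^pR_d\otimes S_e$ are the sections of $(\Lambda^pM)(e)$. Hence
\begin{equation}\label{eq:H1}
   \mathsf H_{p,e}\cong H^1\bigl((\Lambda^{p+1}M)(e-d)\bigr)\qquad\text{for }e\ge d.
\end{equation}

We show by induction on $p$ that $\Lambda^pM$ is $pn$-regular, and we obtain the proposition along the way. The sheaf $\Lambda^0M=\OO$ is $0$-regular. Suppose that $\Lambda^pM$ is $pn$-regular, and let $e\ge d+(p+1)n-1$. Then
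\[
   H^0\bigl((\Lambda^pM)(e)\bigr)=S_{e-pn}\cdot H^0\bigl((\Lambda^pM)(pn)\bigr).
\]
Since $e-pn\ge d+n-1$, Theorem~\ref{thm:first} gives $S_{e-pn}\subset R_dS$. The product of an element of $R_d$ with a cycle is a boundary. Therefore $\mathsf H_{p,e}=0$.

Taking $e=d+(p+1)n-1$ in \eqref{eq:H1}, we find that $H^1$ of $(\Lambda^{p+1}M)((p+1)n-1)$ vanishes. For $i\ge2$, we have
\[
   H^{i-1}\bigl((\Lambda^pM)(d+(p+1)n-i)\bigr)=0,\qquad H^i\bigl(\OO((p+1)n-i)\bigr)=0 .
\]
By \eqref{eq:wedge}, $\Lambda^{p+1}M$ is $(p+1)n$-regular. This completes the induction.
\end{proof}

Recall that $A$ has \emph{property $N_p$} if it is generated in degree one and $\Tor^Q_i(A,k)$ is concentrated in degree $i+1$ for $1\le i\le p$.

\begin{theorem}\label{thm:second}
Let $G$, $V$ and $d$ be as in Theorem~\ref{thm:first}.
\begin{enumerate}
\item $\Tor^Q_p(R^{(d)},k)$ vanishes in all degrees above $2p+1$. In particular, the ideal of $\PP/G$ in the embedding given by $R_d$ is generated by quadrics and cubics.
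\item If $d\ge(p+1)n-1$, then $R^{(d)}$ has property $N_p$.
\item If $d\ge2n$, then $R^{(d)}$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
The Koszul complex that computes $\Tor^Q(A,k)$ is a direct summand of $\Lambda^\bullet R_d\otimes S$, and $\Tor^Q_p(A,k)_j=(\mathsf H_{p,(j-p)d})^G$. By Proposition~\ref{prop:homology}, this group vanishes when
\[
   (j-p-1)\,d\ge(p+1)n-1 .
\]
Since $d\ge n$, the inequality holds for $j\ge2p+2$, which proves (1). If $d\ge(p+1)n-1$, it holds for $j\ge p+2$, and the same is true with $p$ replaced by any smaller index. This proves (2). Part (3) is Proposition~\ref{prop:koszul}.
\end{proof}

\begin{remark}
Cubics can be necessary, and (3) fails for $d=n$. Let $\Z/3$ act on $k[x,y,z]$ with weights $0,1,2$. Then $R_3$ is spanned by $x^3$, $y^3$, $z^3$ and $xyz$, and the quotient is the cubic surface $t_0t_1t_2=t_3^3$. Since $\OO_{\PP^2}(3)$ has property $N_1$, this example also shows that $N_p$ need not pass to a projectively normal quotient, contrary to what is stated in \cite[Corollary 3.2]{HR}. So part (2) cannot be deduced from Theorem~\ref{thm:first} in that way.
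\end{remark}

\end{document}
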